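\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sU}{\mathscr U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
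\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{A complete criterion for the existence of Springer isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which reductive group schemes over an arbitrary base scheme admit a Springer isomorphism, and we write down all such isomorphisms in terms of fundamental characters. When there is none, we show that the unipotent scheme is not isomorphic to the nilpotent scheme even non-equivariantly. In fact it then carries no contracting action of the multiplicative group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
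\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $G$ be a reductive group scheme over a scheme $S$. In \cite{C1}, Cotner constructs flat closed subschemes $\sU_G\subset G$ and $\sN_G\subset\Lie G$ whose geometric points are the unipotent and the nilpotent elements. A \textit{Springer isomorphism} is a $G$-equivariant $S$-isomorphism $\sU_G\to\sN_G$. Such maps stand in for the logarithm in small characteristic. Over a field they go back to Springer \cite{Sp}.\smallskip

The main theorem of \cite{C1} produces a Springer isomorphism when $S$ is affine, $|\pi_1(\sD(G))|$ is invertible on $S$, and all residue characteristics are good. Many non-affine bases are also treated there, but \cite[Rmks.\ A.2, A.4]{C1} show that affineness cannot simply be dropped. Over a field of characteristic $p$, there is no equivariant isomorphism when $p$ is bad \cite{Sp}. Cotner has recently shown that the two varieties are not isomorphic at all when $p$ divides $|\pi_1(\sD(G))|$ \cite[Thm.\ 1.5]{C2}. Three questions remain.
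\begin{enumerate}[label=(\alph*)]
\item Over an arbitrary base, exactly which $G$ have a Springer isomorphism?
\item What are all the Springer isomorphisms of such a $G$?
\item For the other $G$, does it help to give up equivariance, or to replace $\sN_G$ by another cone, such as the nilpotent cone of $(\Lie G)^*$?
\end{enumerate}

We answer all three. Let $\Delta$ be the finite \'etale $S$-scheme of vertices of the Dynkin diagram of $G$, and let $\Delta\to C$ be the map to the scheme of connected components of the diagram \cite[Exp.\ XXIV, \S\S3, 5]{SGA3}. Let $\partial\Delta\subset\Delta$ be the open and closed subscheme of \textit{end vertices}, those with at most one neighbor. We call an $S$-scheme a \textit{cone} if it is isomorphic to $\Spec\bigoplus_{n\geq0}\mathcal A_n$ for a graded quasi-coherent algebra with $\mathcal A_0=\sO_S$. The algebra need not be generated in degree $1$.

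\begin{theorem}[Section~\ref{ss:main}]\label{thm:main}
Let $S$ be any scheme and $G$ any reductive $S$-group scheme. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a $G$-equivariant $S$-isomorphism $\sU_G\to\sN_G$.
\item The $S$-schemes $\sU_G$ and $\sN_G$ are isomorphic.
\item The $S$-scheme $\sU_G$ is a cone.
\item All of the following hold:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|\pi_1(\sD(G))|$ is invertible on $S$;
\item every residue characteristic of $S$ is good for the corresponding fiber of $G$;
\item some $\tau\in\Gamma(\partial\Delta,\sO)$ satisfies $\Tr_{\partial\Delta/C}(\tau)=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The trace of a finite \'etale cover of an affine scheme is surjective, so Theorem~\ref{thm:main} contains \cite[Thm.\ 1.1]{C1}. Condition (3) is suggested by the computations for quasi-split groups of types $\mathrm A_n$ and $\mathrm D_4$ in \cite[App.\ A]{C1}, where traces give both the isomorphisms and the counterexamples. Those computations depend on equivariance. Most of our work goes into the implication (iii)$\Rightarrow$(iv), in which no equivariance is available. Over a field, it shows in particular that the unipotent and nilpotent varieties are never isomorphic in bad characteristic (Theorem~\ref{thm:field}).\smallskip

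Existence comes from a formula which also answers (b). Suppose for a moment that $G$ is split and simply connected. Let $b$ be the normalized invariant form on $\fg=\Lie G$. For $i\in\Delta$, let $V_i$ be the fundamental Weyl module and $d_i$ its Dynkin index. In characteristic $0$, define $\rho_i\colon\sU_G\to\fg$ by
\begin{equation}\label{eq:rho}
b(\rho_i(u),Y)=\tr(uY\mid V_i)\qquad(Y\in\fg).
\end{equation}
We show that $\rho_i$ is integral away from the bad primes, and that $\rho_a=\sum_i a_i\rho_i$ makes sense for every $G$ satisfying (1) and (2) and every function $a$ on $\Delta$. Viewing the indices as a locally constant function $d$ on $\Delta$, put
\[
\delta(a)=\Tr_{\Delta/C}(d\cdot a)\in\Gamma(C,\sO).
\]

\begin{theorem}[Section~\ref{ss:general}]\label{thm:class}
Suppose that $G$ satisfies \textup{(1)} and \textup{(2)}. The $G$-equivariant $S$-morphisms $\sU_G\to\sN_G$ are exactly the maps $z+\rho_a$, where $a\in\Gamma(\Delta,\sO)$ and $z\in\sN_G(S)$ is fixed by $G$. The pair $(z,a)$ is unique, and $z+\rho_a$ is an isomorphism if and only if $\delta(a)$ is a unit. If $S$ is reduced then $z=0$.
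\end{theorem}

\begin{example}
For $\SL_{n+1}$ we have $\rho_1(u)=u-1$ and $\rho_n(u)=1-u^{-1}$. Let $G$ be a special unitary group attached to an \'etale double cover of $S$, with $n\geq2$. Condition (3) asks for a function $\tau$ on the cover with $\tau+\bar\tau=1$. If there is one, then
\[
u\longmapsto\tau(u-1)+\bar\tau(1-u^{-1})
\]
is a Springer isomorphism. If there is none, then $\sU_G\not\cong\sN_G$ over $S$.
\end{example}

The formula is natural in $G$, so it also settles equivariance under outer automorphisms.

\begin{cor}[Section~\ref{ss:trace}]\label{cor:aut}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$ satisfying \textup{(1)} and \textup{(2)}, and let $\Theta$ be a group of automorphisms of $G$. A $\Theta$-equivariant Springer isomorphism exists if and only if, for each component of the Dynkin diagram, its stabilizer in $\Theta$ acts on it through a group of order prime to $p$.
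\end{cor}

Maps like \eqref{eq:rho}, for one representation with nondegenerate trace form, are due to Bardsley and Richardson \cite{BR}; see also \cite{KM} and \cite[\S1.8]{KV}. Over an algebraically closed field, Serre \cite[Appendix]{M} parameterized Springer isomorphisms by their value at a regular element. This was developed in \cite{So} and \cite[Thm.\ 5.1]{C1}, and we use the same idea to show that our list is complete. Section~\ref{ss:pi1} adapts the Picard group argument of \cite{C2}. The subregular singularity of $\sU_G$ in bad characteristic is studied in \cite{SB}; we work instead at the identity.

\subsection{Outline of the proof}

The differential of $\rho_a$ at $1$ is $\delta(a)$. A contraction argument on the Springer resolution shows that $\rho_a$ is an isomorphism as soon as this differential is. The values of the $d_i$ then show that $\delta(a)$ can be made a unit exactly when (3) holds.\smallskip

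Conversely, suppose that $\sU_G$ is a cone. Over a field, we average the contracting action over the Weyl group. This shows that, for each simple factor, the unipotent variety agrees with its tangent cone at $1$ to every finite order. If $p$ divides all the $d_i$, the tangent cone is non-reduced and we get a contradiction. The two remaining families of bad primes are treated in Appendix~\ref{app}.\smallskip

Over a general base, the key point is that $\delta$ is intrinsic to the pointed scheme $(\sU_G,1)$: it sends an equation of $\sU_G$ to its quadratic term. A contracting action forces this map to split, which gives (3).

\subsection{Notation and conventions}

We write $\sD(G)$ for the derived group and $\pi_1(\sD(G))$ for the kernel of its universal cover. Simply connected groups are understood to be semisimple. The letter $k$ denotes an algebraically closed field of characteristic $p\geq0$. Conditions (1), (2), (3) are those of Theorem~\ref{thm:main}.\smallskip

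A grading on a cone gives a $\bG_m$-action $\lambda$ which extends to $\bA^1$. The map $\lambda(0)$ is the projection onto a section, the \textit{vertex}. The weights of $\lambda$ on the tangent spaces at the vertex are positive.

\section{Preliminaries}

\subsection{The unipotent and nilpotent schemes}

We use the following facts.

\begin{theorem}[{\cite[Thms.\ 4.6, 4.12, Cor.\ 4.10]{C1}}]\label{thm:schemes}
Let $G$ be a reductive $S$-group scheme.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The closed subschemes $\sU_G\subset\sD(G)$ and $\sN_G\subset\Lie\sD(G)$ are flat and finitely presented, stable under automorphisms of $G$, and compatible with base change. For $G$ split over $\bZ$, they are the closures of the unipotent and nilpotent varieties of $G_\bQ$.
\item If \textup{(1)} holds, they do not change when $G$ is replaced by the universal cover of $\sD(G)$.
\item If $G$ is simply connected, $\sU_G$ has normal geometric fibers. If \textup{(2)} also holds, so does $\sN_G$, and its ideal in $\fg$ is locally generated by $G$-invariant functions.
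\end{enumerate}
\end{theorem}

For $\sN_G$, part (b) follows from (a), since an \'etale isogeny identifies Lie algebras. Part (a) also shows that both schemes are compatible with products, and that $\sN_G$ is a cone.

\subsection{Fundamental characters}\label{ss:char}

In the rest of this section $G$ is a pinned simply connected group over $\bZ$ of rank $r$. It has simple factors $G_j$ ($j\in C$), Borel subgroup $B=TU$, Weyl group $W$, and Chevalley basis $\{X_\alpha,H_{\alpha_i}\}$. We write $\sU=\sU_G$ and $\sN=\sN_G$; these contain $U$ and $\fu=\Lie U$. We keep this notation after base change.

Let $V_i$ be the Weyl module with fundamental highest weight $\omega_i$, let $\chi_i$ be its character, and put $f_i=\chi_i-\chi_i(1)$. Let $u_0=\prod_i x_{\alpha_i}(1)\in U(\bZ)$, in some order.

\begin{theorem}\label{thm:steinberg}
Over $k$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
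\item The variety $\sU_k$ is irreducible of codimension $r$, and the $f_i$ generate its ideal. Their restrictions to $T$ generate the algebra $k[T]^W$.
\item The class of $u_0$ is dense in $\sU_k$, and the $\mathrm d\chi_i$ are linearly independent at $u_0$.
\item The fixed space of $\Ad(u_0)$ on $\fu_k$ has dimension $r$.
\end{enumerate}
\end{theorem}

These are results of Steinberg \cite[Thm.\ 1.5 and \S\S3, 4, 6, 8]{St}. Part (c) says that the $r$-dimensional group $Z_U(u_0)$ is smooth; see also \cite[Lem.\ 3.5]{C1}. By (a), the zero scheme of the $f_i$ is a relative complete intersection over $\bZ$. It is therefore flat and equal to $\sU$, and the $f_i$ form a basis of its conormal sheaf.

\begin{lemma}\label{lem:central}
If $z\in\sU(R)$ is central in $G_R$, then translation by $z$ is an automorphism of $\sU_R$.
\end{lemma}

\begin{proof}
The element $z$ acts on $V_i$ by the unit $\omega_i(z)$, and $\chi_i(1)=\chi_i(z)=\omega_i(z)\chi_i(1)$. Hence $f_i(zg)=\omega_i(z)f_i(g)$.
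\end{proof}

\subsection{Dynkin indices}

Let $q_j$ be the invariant quadratic form on $\fg_j$ with $q_j(H_\alpha)=1$ for long roots $\alpha$, pulled back to $\fg$. Let $b_j$ be its polar form, and put $q=\sum q_j$ and $b=\sum b_j$. These forms are integral. With $\ell_\alpha=q(H_\alpha)$ we have
\begin{equation}\label{eq:b}
b(X_\alpha,X_{-\alpha})=\ell_\alpha,\qquad b(H_\alpha,H)=\ell_\alpha\,\mathrm d\alpha(H)\quad(H\in\ft).
\end{equation}
Each $\ell_\alpha$ is $1$ or a bad prime.

If the vertex $i$ lies in the component $j$, the \textit{Dynkin index} $d_i\in\bZ$ is defined by $\tr(XY\mid V_i)=d_ib_j(X,Y)$. Let $\cM$ be the ideal of $1$ in $\bZ[G]$. Then
\begin{equation}\label{eq:hess}
f_i\in\cM^2,\qquad f_i\equiv d_iq_j\ \text{ in }\ \cM^2/\cM^3=\Sym^2\fg^*.
\end{equation}
Indeed, the quotients $\bZ[G]/\cM^n$ are torsion-free, so it suffices to expand $\chi_i(\exp X)$ over $\bQ$. In particular the tangent space of $\sU$ at $1$ is $\fg$, over any ring.

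For simple $G$, the least index $d_{\min}$ divides every $d_i$ and is given by Table~\ref{tab} \cite[Prop.\ 2.6]{LS}. It is attained at $\omega_1$ in the classical types. Note that every prime factor of $d_{\min}$ is bad.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
Type & $\mathrm A_n$ & $\mathrm B_{n\geq3}$ & $\mathrm C_{n\geq2}$ & $\mathrm D_{n\geq4}$ & $\mathrm E_6$ & $\mathrm E_7$ & $\mathrm E_8$ & $\mathrm F_4$ & $\mathrm G_2$\\
\hline
$d_{\min}$ & 1&2&1&2&6&12&60&6&2\\
Bad primes & none&2&2&2&2, 3&2, 3&2, 3, 5&2, 3&2, 3\\
\hline
\end{tabular}
\caption{Least Dynkin indices}\label{tab}
\end{table}

\section{Construction of Springer isomorphisms}

\subsection{The split case}

Keep the notation of Section~\ref{ss:char}. Let $\Lambda$ be obtained from $\bZ$ by inverting the bad primes of $G$, and let $R$ be any $\Lambda$-algebra.

\begin{lemma}\label{lem:dom}
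Consider the action maps $G\times U\to\sU$ and $G\times\fu\to\sN$, and the orbit map $G\to\sU$ of $u_0$. Each induces an injection of coordinate rings over $\Lambda$ with torsion-free cokernel, and hence an injection over $R$.
\end{lemma}

\begin{proof}
All these schemes are $\Lambda$-flat. On each fiber the maps are dominant with reduced target. So the ring maps are injective over $\bQ$ and modulo every prime of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:rho}
The map $\rho_i$ defined over $\bQ$ by \eqref{eq:rho} extends to an equivariant morphism $\sU_\Lambda\to\fg_\Lambda$. It satisfies \eqref{eq:rho}, sends $1$ to $0$, and sends $U$ into $\fu$. If $i$ lies in the component $j$, its differential at $1$ is $d_i$ times the projection onto $\fg_j$.
\end{lemma}

\begin{proof}
For $u\in U$ and $Y\in\Lie B$, triangularity gives $\tr(uY\mid V_i)=\tr(Y\mid V_i)=0$. So over $\bQ$,
\[
\rho_i(gug^{-1})=\Ad(g)\sum_{\alpha>0}\ell_\alpha^{-1}\tr(uX_{-\alpha}\mid V_i)\,X_\alpha .
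\]
The right side is defined on $G\times U$ over $\Lambda$. By Lemma~\ref{lem:dom}, $\rho_i$ is defined over $\Lambda$. By flatness the other assertions can be checked over $\bQ$, where they follow from the definitions.
\end{proof}

For $a\in R^\Delta$ put $\rho_a=\sum a_i\rho_i$. This map is equivariant and sends $U$ into $\fu$, so it factors through $\sN_R$ by Lemma~\ref{lem:dom}. Its differential at $1$ acts on $\fg_j$ by the scalar $\delta(a)_j=\sum_{i\in j}d_ia_i$.

\begin{prop}\label{prop:iso}
The map $\rho_a\colon\sU_R\to\sN_R$ is an isomorphism if and only if $\delta(a)$ is a unit.
\end{prop}

\begin{proof}
By the fibral isomorphism criterion \cite[Cor.\ 17.9.5]{EGA} we may take $R=k$. An isomorphism has injective differential, so the condition is necessary.

Suppose that $\delta(a)$ is a unit. A strictly dominant cocharacter gives positive gradings on the polynomial rings $k[U]$ and $k[\fu]$. The map $\rho_a\colon U\to\fu$ respects these gradings and has invertible differential at $1$. By the graded Nakayama lemma it is a closed embedding, and so it is an isomorphism for dimension reasons. Thus $\rho_a$ is covered by an isomorphism $G\times^BU\to G\times^B\fu$. These two varieties are proper and surjective over $\sU$ and $\sN$. Hence $\rho_a$ is proper and surjective, and, being affine, it is finite.

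Every unipotent element is conjugate into $U$, so $1$ is the only point over $0$. This fiber is reduced because the differential is injective. Therefore the cokernel of $k[\sN]\to k[\sU]$ is a finite module whose support is closed, $G$-stable and disjoint from $0$. Every nilpotent orbit has $0$ in its closure, so the support is empty. Thus $\rho_a$ is a surjective closed embedding into a reduced scheme.
\end{proof}

\begin{prop}\label{prop:all}
Every equivariant $R$-morphism $\rho\colon\sU_R\to\fg_R$ with $\rho(1)=0$ equals $\rho_a$ for a unique $a\in R^\Delta$.
\end{prop}

\begin{proof}
Compare weights for a strictly dominant cocharacter. The components of $\rho|_U$ along negative roots vanish, and its component along $\ft$ is constant, hence zero. So $\rho(u_0)$ lies in $\fu_R$, and it is fixed by $\Ad(u_0)$. By Lemma~\ref{lem:dom} it determines $\rho$. It remains to show that the $\rho_i(u_0)$ form a basis of the fixed module of $\Ad(u_0)$ on $\fu_R$.

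By \eqref{eq:rho}, the linear form $b(\rho_i(u_0),-)$ is the differential of $\chi_i$ at $u_0$. By Theorem~\ref{thm:steinberg}(b), the $\rho_i(u_0)$ are independent in every fiber, so they span a direct summand $M\subset\fu_\Lambda$ of rank $r$. By Theorem~\ref{thm:steinberg}(c), the map $1-\Ad(u_0)\colon\fu_\Lambda/M\to\fu_\Lambda$ is injective on every fiber. It is therefore split injective, and the fixed module over $R$ is $M\otimes_\Lambda R$.
\end{proof}

\subsection{The general case}\label{ss:general}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The group $G$ and the universal cover of $\sD(G)$ act through the same adjoint group. By Theorem~\ref{thm:schemes}(b) we may therefore assume that $G$ is simply connected. \'Etale locally on $S$, it comes from a pinned group over $\Lambda$, and $\rho_a$ has been defined.

These local definitions glue. Indeed, an automorphism of a pinned group is locally the product of a point of the adjoint group and a pinned automorphism $\theta$ defined over $\bZ$ \cite[Thm.\ 7.1.9]{Con}. The former commutes with every $\rho_i$. The latter satisfies $\theta\rho_i\theta^{-1}=\rho_{\theta(i)}$, by \eqref{eq:rho} over $\bQ$. The assertions of the theorem are now \'etale local, so we return to the split case over a ring $R$.

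Let $z\in\sN(R)$ be fixed by $G$, and let $f$ be an invariant function in the ideal of $\sN_R$. The function $Y\mapsto f(z+Y)$ on $\fu$ is $T$-invariant, so it is constant, with value $f(z)=0$. Hence $z+\fu\subset\sN_R$ by Theorem~\ref{thm:schemes}(c), and $z+\sN_R\subset\sN_R$ by Lemma~\ref{lem:dom}. The same holds for $-z$. So translation by $z$ is an equivariant automorphism of $\sN_R$.

If $\rho\colon\sU_R\to\sN_R$ is equivariant, then $z=\rho(1)$ is fixed by $G$. Now apply Propositions~\ref{prop:all} and \ref{prop:iso} to $\rho-z$. Finally, $0$ is the only fixed nilpotent element over a field, so $z=0$ if $R$ is reduced.
\end{proof}

\begin{remark}
The term $z$ can be nonzero. For $\SL_2$ over $\mathbf F_2[\epsilon]/(\epsilon^2)$, one can take the scalar matrix $\epsilon$. Thus \cite[Lem.\ A.1]{C1} should be read as describing the maps which send $1$ to $0$.
\end{remark}

\subsection{The trace condition}\label{ss:trace}

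\begin{lemma}\label{lem:trace}
Assume \textup{(2)}. Then \textup{(3)} holds if and only if $\delta(a)$ is a unit for some $a\in\Gamma(\Delta,\sO)$.
\end{lemma}

\begin{proof}
We may work over an open and closed part of $C$ on which the type is constant. Any formula invariant under diagram automorphisms then defines a global function. If $\delta(a)$ is a unit, we may rescale $a$ so that $\delta(a)=1$.

In type $\mathrm A_n$ with $n\geq2$, we have $d_i=\binom{n-1}{i-1}$. Extending $\tau$ by zero gives $a$ with $\delta(a)=1$. Conversely, given $a$ with $\delta(a)=1$, put
\[
\tau_1=\sum_{2i<n+1}d_ia_i+\sum_{2i=n+1}\frac{d_i}{2}a_i,\qquad
\tau_n=\sum_{2i>n+1}d_ia_i+\sum_{2i=n+1}\frac{d_i}{2}a_i.
\]
This makes sense because $\binom{2i-2}{i-1}$ is even for $i\geq2$, and $\tau_1+\tau_n=1$.

In type $\mathrm D_4$, the index is $2$ at the ends and $12$ at the central vertex $2$. Extending $\tau$ by zero gives $\delta(a)=2$, which is a unit by (2). Conversely, put $\tau_i=2a_i+4a_2$.

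In every other type both conditions hold. Some end vertex is fixed by all diagram automorphisms, and we take $\tau$ to be its indicator function. For $a$ we take the indicator function of the orbit of a vertex of index $d_{\min}$, choosing $\omega_1$ in the classical types. Then $\delta(a)=d_{\min}$, or $2d_{\min}$ in type $\mathrm E_6$. This is a unit by (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
By Theorem~\ref{thm:class}, the $\Theta$-equivariant Springer isomorphisms are the $\rho_a$ with $a$ invariant and $\delta(a)$ a unit. The constructions in Lemma~\ref{lem:trace} preserve invariance, so such an $a$ exists if and only if there is an invariant $\tau$. This means that the stabilizer of each component has an orbit of size prime to $p$ on its end vertices. For good $p$, this fails only for a nontrivial action on $\mathrm A_n$ with $p=2$, or an action transitive on the ends of $\mathrm D_4$ with $p=3$. These are exactly the cases in which $p$ divides the order of the acting group.
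\end{proof}

\begin{remark}
Condition (3) cannot be tested on fibers. Let $S$ be a nodal cubic over $k$ with $p=2$, and take its connected \'etale double cover by two lines. The associated quasi-split form of $\SL_3$ has split fibers at all points of $S$. But functions on the cover are constant, so they have trace $0$. Hence the characteristic $2$ clause of \cite[Thm.\ 5.1(b)]{C1} is to be understood as in its proof, which excludes type $\mathrm A_n$ ($n\geq2$) at such points.
\end{remark}

\section{Contracting actions over a field}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:field}
Let $G$ be a connected reductive group over $k$, with $p>0$. If the variety $(\sU_G)_{\mathrm{red}}$ is a cone, then $p\nmid|\pi_1(\sD(G))|$ and $p$ is good for $G$.
\end{theorem}

\subsection{The fundamental group}\label{ss:pi1}

Suppose that $p$ divides $|\pi_1(\sD(G))|$ and that $X=(\sU_G)_{\mathrm{red}}$ is a cone. The variety $X$ depends only on $\sD(G)$ and is unchanged by \'etale isogenies \cite[Lem.\ 4.4(2)]{C1}. So we may assume that $G=\widetilde G/\mu$, with $\widetilde G$ simply connected and $\mu\neq1$ central and infinitesimal.

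Since $\widetilde G$ acts trivially on $\det V_i$, the order of the character $\omega_i|_\mu$ divides $\rk V_i$. This order is a power of $p$. Hence $f_i|_\mu=(\omega_i-1)\rk V_i=0$, that is, $\mu\subset\sU_{\widetilde G}$. By Lemma~\ref{lem:central}, $\sU_{\widetilde G}$ is $\mu$-stable, so it is a $\mu$-torsor over a closed subscheme of $G$. That subscheme is normal by flat descent, and so it equals $X$.

Normality gives $\Pic(\bA^1\times X)=\Pic(X)$. Restricting the action map $\bA^1\times X\to X$ to $1$ and to $0$, we find $\Pic(X)=0$. Let $\psi\neq1$ be a character of $\mu$. The $\psi$-eigenspace of $k[\sU_{\widetilde G}]$ is an invertible $k[X]$-module which generates the unit ideal. Being free, it contains a unit, and this unit is not constant. But $\sU_{\widetilde G}$ is a union of affine spaces through $1$, so all its units are constant. This contradiction proves the first assertion of Theorem~\ref{thm:field}.

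\subsection{Passing to the tangent cone}

From now until the end of the section, $G$ is simply connected over $k$. Put $R=k[\sU]$, let $\fm$ be the ideal of $1$, and put $R_n=R/\fm^n$.

The $k$-points of the tangent cone $\Spec\gr R\subset\fg$ are exactly the nilpotent elements. Indeed, the tangent cone is $G$-stable and contains $\fu$. Conversely, for an embedding $G\subset\GL_N$, the matrix $(g-1)^N$ vanishes on $\sU$, so $X^N$ vanishes on the tangent cone.

\begin{lemma}\label{lem:linear}
Let $s\in\GL(\fg)$ commute with $\Ad(T)$ and preserve the set of nilpotent elements. Then $s$ acts on each $\ft\cap\fg_j$ by a scalar $c_j$. If $\dot w$ denotes a representative of $w\in W$, then $\prod_{w\in W}\Ad(\dot w)\,s\,\Ad(\dot w)^{-1}$ acts on all of $\fg_j$ by the scalar $c_j^{|W|}$.
\end{lemma}

\begin{proof}
The map $s$ preserves $\ft$ and acts on each root space $\fg_\alpha$ by a scalar $s_\alpha$. The space $\ft\oplus\fg_\alpha\oplus\fg_{-\alpha}$ is the Lie algebra of a Levi subgroup with derived group $\SL_2$. Its nilpotent elements are the $hH_\alpha+xX_\alpha+yX_{-\alpha}$ with $h^2+xy=0$, and they span $\mathfrak{sl}_2$. It follows that $sH_\alpha=c_\alpha H_\alpha$ for a scalar $c_\alpha$ with $c_\alpha^2=s_\alpha s_{-\alpha}$.

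The $H_{\alpha_i}$ form a basis of $\ft$. If $\alpha$ and $\beta$ are adjacent simple roots, then $\alpha^\vee+\beta^\vee$ is a coroot, so $H_\alpha+H_\beta$ is an eigenvector and $c_\alpha=c_\beta$. This proves the first claim. The product acts on $\fg_\alpha$ by $\prod_ws_{w^{-1}\alpha}$. Pair $w$ with $r_\alpha w$, where $r_\alpha$ is the reflection in $\alpha$. Each pair contributes $c_j^2$.
\end{proof}

\begin{prop}\label{prop:graded}
Suppose that $\sU$ is a cone. After replacing $G$ by any one of its simple factors, there is for every large $n$ a $T$-equivariant algebra isomorphism $\gr R_n\to R_n$ which induces the identity on associated graded rings.
\end{prop}

\begin{proof}
We first move the vertex $v$ to $1$. Let $H$ be the group of automorphisms of $\sU$ generated by $G(k)$ and $\lambda(k^\times)$. An orbit $Hx$ is the increasing union of the irreducible constructible sets $(G(k)\lambda(k^\times))^nx$, whose closures stabilize. So $Hx$ contains a dense open subset of its closure. Every orbit closure contains both $1$ and $v$. Hence $H\cdot1$ and $Hv$ have the same closure, and they meet. After conjugating $\lambda$ by an element of $H$, we have $v=1$.

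Let $A_n$ be the reduced identity component of the automorphism group of $R_n$. It is a connected linear algebraic group, and it receives homomorphisms from $G$ and, through $\lambda$, from $\bG_m$. Take $n\geq3$ larger than the degrees of a set of generators of the ideal of the tangent cone. Then $A_n$ acts on $\fg$ preserving the nilpotent elements.

Conjugate the cocharacter $\lambda$ of $A_n$ into a maximal torus containing the image of $T$. Its weights on $\fg$ remain positive. By Lemma~\ref{lem:linear}, the element $\prod_w\dot w\lambda(t)\dot w^{-1}$ of $A_n$ acts on $\fg_j$ by $t^{m_j}$, for some $m_j>0$. Compose it with the inclusion $\sU_{G_j}\to\sU$ and the projection $\sU\to\sU_{G_j}$. We obtain an automorphism of $k[\sU_{G_j}]/\fm^n$ with differential $t^{m_j}$.

Now replace $G$ by $G_j$. We have shown that the image of $A_n$ in $\GL(\fg)$ contains the scalars. Let $T'\subset A_n$ be a maximal torus containing the image of $T$. It maps onto a maximal torus of the image of $A_n$, and that torus contains the central torus of scalars. So some cocharacter of $T'$ acts on $\fm/\fm^2$ with a single nonzero weight. Its weight spaces split the $\fm$-adic filtration of $R_n$, compatibly with multiplication and with $T$.
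\end{proof}

\subsection{Bad primes}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
By Section~\ref{ss:pi1} and Theorem~\ref{thm:schemes}(b), we may assume that $G$ is simply connected. Suppose that $p$ is bad. Replace $G$ by a simple factor for which $p$ is bad, so that the conclusion of Proposition~\ref{prop:graded} holds.

Assume first that $p\mid d_{\min}$. By \eqref{eq:hess}, the ideal of $\sU$ lies in $\cM^3$. So $q$ is nonzero in $\gr^2R=\Sym^2\fg^*$. On the other hand $q$ vanishes on nilpotent elements, so $q^{p^e}=0$ in $\gr R$ for some $e$. By Proposition~\ref{prop:graded}, for every large $n$ there is an element
\begin{equation}\label{eq:xn}
x_n\in\fm^2\smallsetminus\fm^3\quad\text{with}\quad x_n^{p^e}\in\fm^n.
\end{equation}
Let $F\colon R\to R$ be the $p^e$th power map. It is finite, and it is injective because $R$ is reduced. By the Artin--Rees lemma for $R\subset F_*R$, there is an $l$ such that $F(x)\in F(\fm^l)R$ implies $x\in\fm^3$. The ideal $F(\fm^l)R$ contains $\fm^n$ for large $n$. This contradicts \eqref{eq:xn}.

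By Table~\ref{tab}, the only other cases are $\mathrm C_r$ ($r\geq2$) with $p=2$, and $\mathrm G_2$ with $p=3$. They are excluded in Appendix~\ref{app}.
\end{proof}

\section{Contracting actions over a general base scheme}

\subsection{Digression: the module of equations}

Let $X$ be a closed subscheme of an $S$-scheme $Y$, with a section $x\in X(S)$. Let $\cI\subset\cM$ be the ideals of $X$ and $x$ in $Y$. Assume that $\cI\subset\cM^2$ and that, \'etale locally on $S$, a neighborhood of $x$ in $Y$ is open in an affine space. Consider the $\sO_S$-linear map
\[
h\colon E(X):=\cI/\cM\cI\longrightarrow\cM^2/\cM^3=\Sym^2(x^*\Omega_{X/S}).
\]

This map is functorial for pointed morphisms $\phi\colon X\to X'$ between such subschemes. Indeed, by lifting coordinates we can locally extend $\phi$ to a map from a neighborhood of $x$ in $Y$ to $Y'$. The pullbacks along two extensions send $\cM'$ into $\cM$ and agree modulo $\cI$. So on $\cM'^2$ they agree modulo $\cM\cI$. We obtain a well-defined map $\phi^*\colon E(X')\to E(X)$, compatible with $h$, with composition, and with base change.

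If $G$ is simply connected, this applies to $1\in\sU_G\subset G$, by \eqref{eq:hess} and the open cell. The $f_i$ form a local basis of $E(\sU_G)$, and automorphisms of $G$ permute them as they permute $\Delta$. Therefore
\begin{equation}\label{eq:E}
E(\sU_G)\text{ is the direct image of }\sO_\Delta,\qquad h(a)=\sum_j\delta(a)_j\,q_j.
\end{equation}

\begin{lemma}\label{lem:eigen}
Let $G$ be simple and simply connected over $k$, in good characteristic. Let $L$ be the reduced identity component of the stabilizer of $\sN$ in $\GL(\fg)$. Let $\phi$ be an endomorphism of $\sU$ fixing $1$, with $\mathrm d\phi\in L(k)$. Then there is $c\in k^\times$ such that $q\circ\mathrm d\phi=c^2q$, and every eigenvalue of $\phi^*$ on $\ker h$ has the form $c^e$ with $e\geq3$.
\end{lemma}

\begin{proof}
Choose $a$ with $\delta(a)=1$, and identify $\sU$ with $\sN$ by $\rho_a$, whose differential is the identity. Let $J\subset k[\fg]$ be the homogeneous ideal of $\sN$. Then $E=J/\cM J=\bigoplus_{e\geq2}E_e$ has dimension $r$. Moreover $h$ identifies $E_2$ with $kq$, and $\ker h=\bigoplus_{e\geq3}E_e$.

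Extend $\phi$ to a polynomial map $\fg\to\fg$. If $f$ is homogeneous, then $f\circ\phi$ is $f\circ\mathrm d\phi$ plus terms of higher degree. So $\phi^*$ is block triangular on $E$, with the same diagonal blocks as $s=\mathrm d\phi$. The group $L$ acts algebraically on each $E_e$. To compute eigenvalues, we may thus replace $s$ by a conjugate of its semisimple part which lies in a maximal torus containing $\Ad(T)$. By Lemma~\ref{lem:linear}, $s$ now acts on $\ft$ by a scalar $c$.

The image $\bar J$ of $J$ in $k[\ft]$ vanishes only at the origin, so it needs at least $r$ generators. Hence the surjection $E\to\bar J/\cM\bar J$ is bijective. It is graded and $s$-equivariant, so $s$ acts on $E_e$ by $c^e$.
\end{proof}

\subsection{The main theorem}\label{ss:main}

On a non-reduced base the vertex of a cone structure on $\sU_G$ need not be $1$, so we first move it.

\begin{lemma}\label{lem:vertex}
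Let $G$ be simply connected over $S$ and satisfy \textup{(2)}. If $\sU_G$ is a cone, then it is a cone with vertex $1$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex, and consider the Fitting ideal of $\Omega_{\sU_G/S}$ of index $\dim G-1$. Locally it cuts out the common zero scheme of the sections $\mathrm d\chi_i$ of $\Omega_{G/S}|_{\sU_G}$. So it vanishes along $1$, by \eqref{eq:hess}. It is $\bG_m$-stable, hence homogeneous. Its degree $0$ part is an ideal of $\sO_S$ which vanishes along a section, so that part is zero. Therefore the ideal vanishes along $v$.

Work \'etale locally, and choose $a$ with $\delta(a)=1$. We have shown that $\tr(vY\mid V_i)=0$ for all $i$ and $Y$. By \eqref{eq:rho}, $b(\rho_a(v),-)=0$. By \eqref{eq:b} and (2), $\rho_a(v)$ lies in $\ft$ and is killed by every $\mathrm d\alpha$. It is thus fixed by $T$ and by the root groups, hence by $G$. As $\rho_a$ is an equivariant isomorphism, $v$ is central. By Lemma~\ref{lem:central}, we may transport the grading along translation by $v$.
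\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Theorem~\ref{thm:class} and Lemma~\ref{lem:trace} give (iv)$\Rightarrow$(i).

Assume (iii). The nilradical of a graded ring is homogeneous, so the reduced geometric fibers of $\sU_G$ are cones. Theorem~\ref{thm:field} gives (1) and (2). We may now assume that $G$ is simply connected and, by Lemma~\ref{lem:vertex}, that the vertex is $1$. By Lemma~\ref{lem:trace} it suffices to find $a\in\Gamma(\Delta,\sO)$ with $\delta(a)$ a unit.\smallskip

Over $C$ there is a decomposition $G_C=G'\times G''$, where $G'$ is the tautological simple factor. Its Dynkin scheme is $\Delta\to C$. Let $r$ now denote the rank of $G'$. By \eqref{eq:E} and (2), we have an exact sequence of vector bundles on $C$,
\[
0\longrightarrow K\longrightarrow E\xrightarrow{\ \delta\ }\sO_C\longrightarrow0,
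\qquad E=E(\sU_{G'}),\quad K=\ker h,
\]
and $\Gamma(C,E)=\Gamma(\Delta,\sO)$. Let $t$ be the coordinate of $\bG_m$. Over $C\times\bG_m$, consider the pointed endomorphism
\[
\phi\colon\sU_{G'}\hookrightarrow\sU_{G'}\times\sU_{G''}\xrightarrow{\ \lambda(t)\ }\sU_{G'}\times\sU_{G''}\longrightarrow\sU_{G'}.
\]
The map $\phi^*$ preserves $K$, and it acts on $E/K$ by a function $\kappa$ with $q\circ\mathrm d\phi=\kappa q$. Let $\Pi$ be the characteristic polynomial of $\phi^*$ on $K$. By the Cayley--Hamilton theorem, $\Pi(\phi^*)$ kills $K$. So it has the form $x\mapsto\delta(x)\sigma$ for a section $\sigma$ of $E$ over $C\times\bG_m$. Write $\sigma=\sum_n\sigma_nt^n$ with $\sigma_n\in\Gamma(C,E)$, the sum being locally finite. Then
\begin{equation}\label{eq:sigma}
\sum_n\delta(\sigma_n)\,t^n=\Pi(\kappa).
\end{equation}

We compute the $t$-adic valuation of \eqref{eq:sigma} at a geometric point $\Spec k\to C$. Write $G_k=\prod G_j$ with $G'_k=G_1$. The maps $\mathrm d\lambda(t)$ preserve the image of $h$ for $\sU_{G_k}$, which is $\bigoplus kq_j$. Each $b_j$ is nonzero by \eqref{eq:b}. So the elements of $\bigoplus kq_j$ whose polar form does not have the largest possible rank make up the union of the coordinate hyperplanes. The connected group $\bG_m$ preserves each of these hyperplanes, and hence each line $kq_j$. Thus $q_1\circ\mathrm d\lambda(t)=t^mq_1$, where $m>0$ because the weights of $\lambda$ are positive. Restricting to $\fg_1$ gives $\kappa=t^m$ at our point.

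The linear map $\mathrm d\phi$ sends the tangent cone of $\sU_{G_1}$ into itself, and it is the identity at $t=1$. So it takes values in the group $L$ of Lemma~\ref{lem:eigen} on the connected open subset of $\bG_m$ where it is invertible. Apply that lemma over an algebraic closure of $k(t)$. We get
\[
\Pi(\kappa)=\prod_{i=1}^{r-1}(c^2-c^{e_i}),\qquad c^2=t^m,\quad e_i\geq3.
\]
For any extension of the $t$-adic valuation, each factor has valuation $m$. Hence $\delta(\sigma_{m(r-1)})$ is nonzero at our point.\smallskip

At each point of $C$ exactly one coefficient of $\kappa$ is nonzero, so $m$ is locally constant on $C$. Therefore $a=\sigma_{m(r-1)}$ is a global section of $E$, and $\delta(a)$ vanishes nowhere.
\end{proof}

\appendix

\section{End of the proof of Theorem~\ref{thm:field}}\label{app}

Let $G$ be $\Sp_{2r}$ with $r\geq2$ and $p=2$, or $\mathrm G_2$ with $p=3$. We must show that the conclusion of Proposition~\ref{prop:graded} fails. Suppose that it holds.

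Since $p\nmid d_{\min}$, the form $q$ is zero in $\gr R$, by \eqref{eq:hess}. In both cases $q|_\ft$ is the square of a linear form $y$, as we will see. Take $T$-fixed subschemes on both sides of the isomorphism in Proposition~\ref{prop:graded}. As $Z_G(T)=T$, we obtain an element
\begin{equation}\label{eq:eta}
\eta\in\bar R_n:=k[T]/\big((f_1,\dots,f_r)+\fm^n\big),\qquad \eta\equiv y\bmod\fm^2,\qquad\eta^2=0.
\end{equation}
Here $\fm$ denotes the ideal of $1\in T$. This holds for all large $n$, hence for all $n\geq2$. By Theorem~\ref{thm:steinberg}(a), the ideal $(f_1,\dots,f_r)$ is generated by the $W$-invariant functions vanishing at $1$.\smallskip

Let $G=\Sp_{2r}$ and $p=2$. Let $t_i=1+s_i$ be the usual coordinates on $T$. The algebra $k[T]^W$ is generated by the elementary symmetric functions of the elements $t_i+t_i^{-1}-2=s_i^2/(1+s_i)$. All but the first of them lie in $\fm^4$, so
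\[
\bar R_4=k[s_1,\dots,s_r]\Big/\Big(\big(\textstyle\sum s_i^2+\sum s_i^3\big)+\fm^4\Big),\qquad y=\sum s_i.
\]
Since $p=2$, any lift of $\eta$ has square $\sum s_i^2$ modulo $\fm^4$. By \eqref{eq:eta}, $\sum s_i^2$ is a multiple of $\sum s_i^2+\sum s_i^3$ modulo $\fm^4$. Comparing cubic terms shows that $y^2$ divides $\sum s_i^3$. Setting $s_i=0$ for $i\geq3$, we find that $(s_1+s_2)^2$ divides $s_1^3+s_2^3$. But the latter is squarefree.\smallskip

Let $G=\mathrm G_2$ and $p=3$. Then $T=\{t_1t_2t_3=1\}$, and $W$ is generated by permutations and inversion. Put $e_\pm=\sum t_i^{\pm1}$. The algebra $k[T]^W$ is generated by
\[
f=e_++e_--6\qquad\text{and}\qquad(e_+-e_-)^2=\prod(t_i-1)^2\in\fm^6.
\]
In the completion at $1$, write $(t_1,t_2,t_3)=(tv,tv^{-1},t^{-2})$. Take the formal coordinates $x=(t-1)/\sqrt t$ and $w=(v-1)/\sqrt v$. Then $t+t^{-1}=2+x^2$ and $v+v^{-1}=2+w^2$, so
\[
f=(2+x^2)(2+w^2)+(2+x^2)^2-8=x^4-(1-x^2)w^2.
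\]
Putting $y=w\sqrt{1-x^2}$, we get $q|_\ft=y^2$ and
\[
\bar R_5=k[x,y]\big/\big((y^2-x^4)+\fm^5\big).
\]
Let $c$ be the coefficient of $x^2$ in $\eta$. The two homomorphisms $\bar R_5\to k[x]/(x^5)$ given by $y\mapsto\pm x^2$ send $\eta^2$ to $(c\pm1)^2x^4$. These cannot both vanish, which contradicts \eqref{eq:eta}. The proof of Theorem~\ref{thm:field} is complete.\qed

\begin{thebibliography}{SGA3}

\bibitem[BR]{BR} P.~Bardsley and R.~W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985), 295--317.

\bibitem[Con]{Con} B.~Conrad, \emph{Reductive group schemes}, in Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[C1]{C1} S.~Cotner, \emph{Springer isomorphisms over a general base scheme}, arXiv:2211.08383. Numbering follows the revised version, which cites \cite{C2}.

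\bibitem[C2]{C2} S.~Cotner, \emph{Central isogenies and conjugacy classes in reductive groups}, arXiv:2607.00088.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} IV$_4$, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[KV]{KV} D.~Kazhdan and Y.~Varshavsky, \emph{Endoscopic decomposition of certain depth zero representations}, in Studies in Lie theory, Progr. Math. 243, Birkh\"auser, 2006, 223--301.

\bibitem[KM]{KM} B.~Kostant and P.~W. Michor, \emph{The generalized Cayley map from an algebraic group to its Lie algebra}, arXiv:math/0109066.

\bibitem[LS]{LS} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 499--525.

\bibitem[M]{M} G.~J. McNinch, \emph{Optimal $\mathrm{SL}(2)$-homomorphisms}, with an appendix by J.-P.~Serre, Comment. Math. Helv. \textbf{80} (2005), 391--426.

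\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes}, Tome III, Doc. Math. 8, Soc. Math. France, 2011.

\bibitem[SB]{SB} N.~I. Shepherd-Barron, \emph{On simple groups and simple singularities}, Israel J. Math. \textbf{123} (2001), 179--188.

\bibitem[So]{So} P.~Sobaje, \emph{Unipotent elements and generalized exponential maps}, arXiv:1708.04153.

\bibitem[Sp]{Sp} T.~A. Springer, \emph{The unipotent variety of a semi-simple group}, in Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 373--391.

\bibitem[St]{St} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
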